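# Exact dependence of the correlation energy on the width of thin electron wires

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground-state energy of a quantum wire of width $b$ is determined for $b\to0$ in the thermodynamic limit, at every density and spin polarization $p$. With $\ell=\ln(2r_s/b)$, the exact correlation energy is proved to be $-(1-p^2)\ell/4r_s+\eta-\mathcal C h/(8r_s^3\ell)+O(\ell^{-9/8})$. Here $h$ is the energy of the Heisenberg chain and $\mathcal C$ is the contact coefficient of the spinless Coulomb gas, for which an exact sum rule is derived. The joint limit of small width and high density is obtained with an error uniform in $b$. The random phase approximation is shown to diverge as $\ell^{3/2}$. Neither it nor the exact energy contains a $1/b$ term.

## I. Introduction

Electrons in nanotubes and semiconductor wires move along a line but repel each other through the three-dimensional Coulomb force. Since $1/|x|$ is not integrable at short distance, the width $b$ enters the energy even when it is far below the Bohr radius. This dependence matters for density functionals [1] and for quantum Monte Carlo studies [2,3].

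We use atomic units and the cylindrical-wire interaction $(x^2+b^2)^{-1/2}$ with a neutralizing background. The harmonic wire is treated as well. The density is $n=1/2r_s$, the spin fractions are $\nu_\pm=(1\pm p)/2$, and $\ell=\ln(2r_s/b)$. The correlation energy $\epsilon_c$ is the ground-state energy per electron minus the kinetic and exchange energies of the Fermi sea with the same $p$.

Ashokan, Bala, Morawetz and Pathak [4] fitted the random phase approximation (RPA) for $\epsilon_c$ to the form $\alpha/b+\beta\ln b+\eta$ and inferred a divergence as $b\to0$. For the polarized gas, perturbation theory instead gives the finite high-density value $-\pi^2/360$ [5]. Later response calculations with exchange recovered this value and extended it to finite width [6,3].

For unpolarized wires the closest results are due to Fogler [7,8], who mapped the dense thin wire onto the Gaudin–Yang gas [10] and obtained its leading logarithm and its spin exchange. Fogler and Pivovarov [9] then used a tunnelling argument for Wigner molecules to relate the exchange constant to the curvature of the spinless pair correlation function. These arguments give no error bounds, and at fixed $r_s$ they expand about a state that is spin degenerate and has no charge gap in the infinite wire. Spin chains are also familiar from strong contact repulsion [11], and have been derived rigorously for dilute gases with short-range forces [12].

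Our purpose is to establish the width dependence for the interacting Coulomb gas at arbitrary density. We prove that for every fixed $r_s>0$, uniformly in $0\le p\le1$, and with the thermodynamic limit taken first,

$$
\epsilon_c=-\frac{1-p^2}{4r_s}\,\ell+\eta(r_s,p)-\frac{\mathcal C(r_s)\,h(p)}{8r_s^3\,\ell}+O(\ell^{-9/8}),\qquad b\to0. \tag{1}
$$

Here $h(p)$ is the maximum of $\langle\frac14-\mathbf S_i\cdot\mathbf S_{i+1}\rangle$ per bond in the infinite spin-$\frac12$ chain at polarization $p$. It is given by the Bethe ansatz, with $h(0)=\ln2$ and $h(1)=0$ [13]. The number $\mathcal C>0$ is the coefficient of $(nx)^2$ in the pair correlation function of the polarized gas at $b=0$. The third term thus proves the prediction of Ref. [9]. We also obtain a sum rule for $\mathcal C$, a bound uniform in $b$ at high density, and the true small-width behaviour of the RPA.

Section II derives bounds on pair correlations. Section III treats the thermodynamic limit, the exchange and correlation energies, and the RPA. Section IV summarizes the results.

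## II. Pair correlations

### A. Model and basic bounds

Measure lengths in $1/n$ and energies in $n^2$, and put

$$\lambda=2r_s,\qquad \beta=nb=e^{-\ell}\le\tfrac12,\qquad a=1/(\lambda\ell).$$

Take $L$ electrons on a ring of large integer length $L$, with periodic boundary conditions and spin numbers within one of $\nu_\pm L$. The Hamiltonian is

$$
H_\beta=T+\lambda\sum_{i<j}w(x_i-x_j),\qquad
w(x)=v(x)+\sum_{m\ne0}\Big[v(x+mL)-\frac1{|m|L}\Big], \tag{2}
$$

where $T=-\frac12\sum_i\partial_i^2$ and $v=(x^2+\beta^2)^{-1/2}$. The Ewald potential $w$ is positive, is convex on $(\beta,L-\beta)$, and increases as $\beta$ decreases. Also $|w-v|\le C/L$ for $|x|\le L/2$.

Let $s_i$ be the gaps between neighbouring electrons in cyclic order. Let $\Pi_i$ be the singlet projector for the two electrons bounding $s_i$. We shall need perturbations

$$W=\sum_i\omega(s_i)\,\Pi_i,\qquad|\omega|\le1. \tag{3}$$

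Adding or removing an electron changes $W$ by an operator of norm at most 3. The lowest energy of $H_\beta+W$ is written $E_\beta[W]$. Ground states are chosen with definite momentum, so their density is uniform.

Constants $C,c$ may depend on $\lambda$ but not on $\beta,L,p,W$. The symbols $\lesssim$ and $\tilde O$ allow in addition a fixed power of $\ln L$. In Eqs. (4)–(7) and (18) the constants are also independent of $\lambda\le1$.

We first show that adding an electron of either spin to at most $L$ electrons raises the lowest energy by at most

$$\mu=C(1+\lambda\ln L). \tag{4}$$

Multiply the ground state $\Phi$, of energy $E$, by $\Theta=\prod_j\theta(x_j)$. Here $0\le\theta\le1$ is smooth, vanishes for $|x|\le\frac18$ and equals one for $|x|\ge\frac14$. Then $\|\Theta\Phi\|^2\ge\frac12$ and

$$\langle\Theta\Phi,(H_\beta+W-E)\Theta\Phi\rangle=\tfrac12\int|\nabla\Theta|^2|\Phi|^2\le C.$$

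Place the new electron in a fixed orbital in $|x|\le\frac1{16}$. The others have normalized density at most 2, so its interaction with them is at most $C\lambda\ln L$. This proves (4).

It follows that $\langle T\rangle\le C\mu L$. By the Pauli principle, $N$ electrons in a unit cell with Neumann conditions have kinetic energy at least $cN^3-C$ [14]. The cell occupations therefore obey $\sum_j\langle N_j^3\rangle\le C\mu L$. Define

$$g(r)=L^{-1}\Big\langle\sum_{i\neq j}\delta(x_i-x_j-r)\Big\rangle,$$

and let $\tau(R)$ be the expected number of triples of diameter at most $R$ per unit length. Then

$$\int_x^{x+1}g\,dr\le C\mu\quad\text{for all }x,\qquad \tau(1)\le C\mu. \tag{5}$$

### B. Short distances

We use differential inequalities for reduced densities, in the spirit of Ref. [15]. Let $\beta>0$ and let $\Psi$ be a ground state of $H_\beta+W$ with energy $E$. The potential is bounded, so $\Psi\in H^2$.

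Put $r=x_1-x_2$ and $X=(x_1+x_2)/2$. Regard $\Psi$ as a vector $\psi(r)$ in the Hilbert space of $X$, the other positions and all spins, normalized by $\|\psi(r)\|^2=g(r)$. For $|r|\le2$,

$$
\begin{aligned}
\psi''&=[\lambda v(r)+K(r)+B(r)]\psi,\\
K(r)&=-\tfrac14\partial_X^2+\lambda\sum_{k\ge3}\big[w(X+\tfrac r2-x_k)+w(X-\tfrac r2-x_k)\big]+H'-E+2\mu .
\end{aligned}\tag{6}
$$

Here $H'$ is $H_\beta+W$ for electrons $3,\dots,L$. By (4), $K\ge0$. The operator $B$ collects $\lambda(w-v)$, the change in $W$, and $-2\mu$, so $\|B\|\le C\mu$.

Equation (6) implies $\frac12g''\ge\|\psi'\|^2-C\mu g$. Integrating against a smooth cutoff and using (5) gives $\int_{-1}^1\|\psi'\|^2\le C\mu^2$. Hence, for $|r|\le1$,

$$g(r)\le C\mu^2,\qquad |g(r)-g(0)|\le C\mu^2|r|^{1/2}. \tag{7}$$

Next consider three electrons, with orthonormal relative coordinates written in polar form $(\rho,\theta)$. The same decomposition gives $\frac12\Delta\psi=(K+B)\psi$, where $K\ge0$ now includes all their interactions. The angular average of $\psi$ is symmetric in the three positions. It is therefore antisymmetric in three spins $\frac12$, and vanishes. Thus $u^2=\int\|\psi\|^2d\theta$ is at most $\int\|\partial_\theta\psi\|^2d\theta$, and

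$$u''+u'/\rho\ge(\rho^{-2}-C\mu)u.$$

Let $r_0=c\mu^{-1/2}$ with $c$ small, and let $Z=J_1(\sqrt{C\mu}\,\rho)$. The Wronskian $\rho(u'Z-uZ')$ is nondecreasing on $(0,r_0)$. If it were negative somewhere, $u$ would grow at least as $1/\rho$ at the origin and would not be normalizable. So $u/Z$ is nondecreasing, and (5) gives

$$\tau(R)\lesssim R^4,\qquad R\le1. \tag{8}$$

Now let $\ell$ be large, and let $\phi$ solve $\phi''=\lambda v\phi$ with $\phi(0)=a$ and $\phi'(0)=0$. Its Volterra equation, together with $v\le1/r$ and Gronwall's inequality, gives

$$\phi=a+\frac r\ell\,[\ln(1+r/\beta)+O(1)]+O(r^2),\qquad 0\le r\le 1.$$

Thus $\phi$ is increasing and

$$c(r+a)\le\phi\le C(r+a),\qquad \phi=r\,[1+O(r+a/r)]\quad(a\le r\le1). \tag{9}$$

The even function $G=g/\phi^2$ obeys $(\phi^2G')'\ge-C\mu\phi^2G$ by (6). Hence $G'(r)\ge-C\mu r\max_{[0,r]}G$, and so $\max_{[0,r_0]}G\le2G(r_0)$. With (7) this yields

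$$G\lesssim1,\qquad G'(r)\ge-\tilde O(r),\qquad 0\le r\le r_0. \tag{10}$$

The function $\partial_\ell v=\beta^2(r^2+\beta^2)^{-3/2}$ has integral 2. The Hellmann–Feynman theorem and (5), (7) therefore give, for almost every $\ell$,

$$\frac1L\frac{dE_\beta[W]}{d\ell}=\lambda g(0)+\tilde O(\beta^{1/2})=\frac{G(0)}{\lambda\ell^2}+\tilde O(e^{-\ell/2}). \tag{11}$$

At fixed $L$, $E_\beta[W]\to E_0[W]$ as $\beta\to0$, by monotone convergence of forms and compactness. Integrating (11) with (10) gives

$$0\le E_0[W]-E_\beta[W]\lesssim aL. \tag{12}$$

### C. The infinitely thin wire

For $\beta=0$, states of finite energy vanish when two electrons meet. Order the electrons and remove the centre of mass. What remains is a spin-independent Dirichlet operator $H_*=-\frac12\Delta+V$ on the simplex $s_i>0$, $\sum s_i=L$, with $V$ convex. Its ground state $\Psi_0>0$, of energy $E_*$, is unique and hence invariant under cyclic relabelling.

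We take $L$ odd. Then $\Psi_0$ extends to a periodic antisymmetric function, which is the unique ground state for $p=1$, and $E_0[0]=E_*$ for every $p$. More generally, let the spin state $\chi$ be an eigenvector of the cyclic shift. Then $\Psi_0\chi$, times a centre-of-mass plane wave of momentum at most $\pi$, is an admissible state. Its energy is at most $E_*+\pi^2/2L$.

We use Prékopa's theorem that marginals of log-concave functions are log-concave. Together with the Trotter formula, it has two consequences for a potential that is jointly convex in the positions and in a parameter. The ground state is log-concave, and the lowest energy is convex in the parameter [16].

Let $P(s)$ be the probability density of one gap in $\Psi_0$. Let $\phi_0=\sqrt{s/\lambda}\,I_1(2\sqrt{\lambda s})=s+O(s^2)$ be the regular solution of $\phi_0''=\lambda\phi_0/s$. We claim that $P/\phi_0^2$ is nonincreasing.

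To see this, write $H_*=-\partial_s^2+\lambda/s-\frac12\Delta_z+V_1(s,z)$, where $s=s_1$ and $z$ denotes the orthogonal coordinates. Put $V_1=\infty$ outside the simplex. Each other electron contributes $\lambda[w(d+s/2)+w(d-s/2)]$ to $V_1$, which is even and convex in $s$. The remainder $\lambda[w(s)-1/s]$ also increases. So $V_1$ is nondecreasing in $s>0$.

After division by $\phi_0$, the Feynman–Kac formula involves a Brownian motion $z$ and an independent diffusion $s$ with generator $\partial_s^2+2(\phi_0'/\phi_0)\partial_s$. Two copies of this diffusion can be coupled so that they stay ordered. The semigroup therefore preserves the class of nonnegative functions whose ratio to $\phi_0$ is nonincreasing in $s$. Its long-time limit shows that $\Psi_0$ is in this class, which proves the claim.

Since $\langle s\rangle=1$, the event $s\le2$ has probability at least $\frac12$. Consequently

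$$\mathcal C_L:=\lim_{s\to0}\frac{P(s)}{s^2},\qquad P\le\mathcal C_L\phi_0^2,\qquad \mathcal C_L\ge\Big(2\int_0^2\phi_0^2\,ds\Big)^{-1}. \tag{13}$$

We now derive the sum rule. Extend the positions by $x_{i+L}=x_i+L$, and let $S_k=x_{i+k}-x_i$, so that $\langle S_k\rangle=k$. Then

$$V=\lambda L\ln L+\lambda\sum_{i=1}^L\sum_{k\ge1}\Big(\frac1{x_{i+k}-x_i}-\frac1k\Big).$$

Hardy's inequality gives $V\Psi_0\in L^2$, so $\Psi_0\in H^2$ on the convex simplex [17]. Rellich's identity for dilations about the equally spaced configuration $x^0$ reads

$$\tfrac12\int_{\partial}(x-x^0)\cdot\mathbf n\,|\partial_{\mathbf n}\Psi_0|^2=2\langle T\rangle-\langle(x-x^0)\cdot\nabla V\rangle .$$

Each face lies at distance $2^{-1/2}$ from $x^0$, and $\mathcal C_L=2^{-3/2}\int_{\rm face}|\partial_{\mathbf n}\Psi_0|^2$. The left side is therefore $L\mathcal C_L$. Using $\langle S_k\rangle=k$ on the right, we obtain

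$$
\mathcal C_L=\frac{2\langle T\rangle}L-\lambda\sum_{k\ge1}\Big\langle\frac{(S_k-k)^2(S_k+k)}{k^2S_k^2}\Big\rangle. \tag{14}
$$

This determines the high-density limit. Put $Y=S_k/k$ and $u_k=\langle(Y-1)^2/Y\rangle/k\ge0$, so that $\langle V\rangle=\lambda L(\ln L+\sum u_k)$. The Fermi sea has $g\le\min(1,Cr^2)$, and hence potential energy at most $\lambda L(\ln L+C)$. It also minimizes $T$. Using it as a trial state gives

$$\sum_ku_k\le C,\qquad \frac{\pi^2}6(1-L^{-2})\le\frac{\langle T\rangle}{L}\le\frac{\pi^2}6+C\lambda,$$

with absolute constants. In particular $\mathcal C_L\le\pi^2/3+C\lambda$.

Let $\lambda\le1$. The part $Y\ge\frac12$ of the $k$th term of (14) is at most $3u_k$. By Hölder's inequality, the rest is at most

$$k^{-1}\langle Y^{-5/2}\rangle^{4/5}\,{\rm Prob}(Y<\tfrac12)^{1/5}.$$

Jensen's inequality and (13) give $\langle Y^{-5/2}\rangle\le\langle s^{-5/2}\rangle\le C$. Since $Y$ has a log-concave distribution, Borell's moment inequality [18] and the Cauchy–Schwarz inequality give

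$$\langle|Y-1|^{10}\rangle\le C\langle|Y-1|\rangle^{10}\le C(ku_k)^5.$$

The whole term is thus at most $Cu_k$, and

$$\mathcal C_L=\frac{\pi^2}3+O(r_s+L^{-2}). \tag{15}$$

We next express $\mathcal C_L$ through a smooth observable. Fix a smooth probability density $\xi$ supported in $(1,2)$, and set

$$\xi_R(r)=\xi(r/R)/R,\qquad U_R=\xi_R/r^2,\qquad \bar U_R=\int U_RP\,ds.$$

For $R\le r_0/2$ we have

$$|\bar U_R-\mathcal C_L|\lesssim R. \tag{16}$$

Indeed, (13) gives $\bar U_R\le\mathcal C_L+CR$. Conversely, (9) and (10) give $\int U_{R'}g\le\int U_Rg+\tilde O(R+a/R')$ for $a\le R'\le R/2$. By (8), nonadjacent pairs contribute only $\tilde O(R)$ to the right side. Take $p=1$ and $W=0$, and let $\beta\to0$ at fixed $L$. The ground state tends to $\Psi_0$, so $\bar U_{R'}\le\bar U_R+\tilde O(R)$. Letting $R'\to0$ proves (16). The same estimates show that $\mathcal C_L$ is also the coefficient of $r^2$ in $g$.

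The last ingredient shows that spins cannot gain energy at first order by distorting the gaps. Define $W_R=\sum_i[U_R(s_i)-\bar U_R]\Pi_i$. For $|t|\le cR^2$,

$$H_0+tW_R\ge E_*-Ct^2R^{-5}L. \tag{17}$$

To prove this, first replace each $\Pi_i$ by a number $\sigma_i\in\{0,1\}$. The $j$th derivative of $U_R$ is $O(R^{-3-j})$, while $(\lambda/s)''\ge cR^{-3}$ on its support. Hence

$$\lambda/s+t\sigma_iU_R(s)+Ct^2R^{-5}$$

is jointly convex in $(s,t)$. The other terms of $V$ are convex. So the lowest energy plus $Ct^2R^{-5}L$ is convex in $t$ and lies above its tangent at $t=0$. By cyclic symmetry, the slope of that tangent is $\sum_i\sigma_i\langle U_R(s_i)-\bar U_R\rangle=0$.

For the operators $\Pi_i$, split the bonds into three classes, none containing adjacent bonds. Then $H_*+tW_R$ is the average of three operators, each containing one class with coupling $3t$. Within a class the $\Pi_i$ commute with each other and with $H_*$, and can be replaced by their eigenvalues. This proves (17).

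## III. Ground-state energy

### A. Thermodynamic limit

Put $e_L(\beta,p)=E_\beta[0]/L-\lambda\ln L$. We show that it has a limit $e(\beta,p)$, with

$$|e_L(\beta,p)-e(\beta,p)|\lesssim L^{-1/3},\qquad 0\le\beta\le\tfrac12. \tag{18}$$

The method is that of averaged localization [19].

Let $L/2\le L'\le2L$. Divide the ring $L'$ into equal windows of length $M\simeq L^{1/3}$, and cut each window at a uniformly random point. Two points at distance $r$ then lie in the same piece with average probability $\vartheta(r)=(1-|r|/M)_+^2$.

In each piece $I$, put an independent copy of the ground state of the ring $L$, localized with $\chi_I=\min(1,\operatorname{dist}(x,I^c))$. This is the Fock-space state whose reduced density matrices are the original ones multiplied by $\chi_I$ in each argument [20].

The kinetic energy per length increases by at most $C/M$. Write $w_L$ for the potential on the ring $L$, and put $\kappa_L=w_L-\vartheta v$. Since $w_{L'}>0$ and $\chi_I\le1$, the averaged interaction per length is at most

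$$\frac\lambda2\int\vartheta w_{L'}g+\frac\lambda2\int(1-\vartheta)w_{L'}
=\frac\lambda2\int\vartheta vg+\frac\lambda2\int\kappa_{L'}+\tilde O(M/L).$$

The original interaction per length is $\frac\lambda2\int\vartheta vg+\frac\lambda2\int\kappa_Lg$.

For $\beta=0$, $\kappa_L$ is the periodization of $(1-\vartheta)/|r|$, which is convex and decreasing in $|r|$. Its Fourier coefficients at nonzero wave number are therefore nonnegative, and

$$\int\kappa_Lg\ge\int\kappa_L-\kappa_L(0),\qquad\kappa_L(0)=\frac2M,\qquad\int\kappa_L=2\ln\frac LM+3-2\gamma,$$

where $\gamma$ is Euler's constant. For $\beta>0$, $\kappa_L$ changes by at most $CM^{-1}\min(1,\beta^2/r^2)+CL^{-3}$. By (5) and (7), this changes the integrals by $\tilde O(1/M)$.

It remains to restore the particle numbers. Their means fall short by $O(L/M)$, and their variances are $\tilde O(LM)$ by (5) and independence. Removing an electron cannot raise the lowest energy, because $w>0$. Adding one costs at most $\mu$. Altogether,

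$$e_{L'}\le e_L+\tilde O\big(M^{-1}+\sqrt{M/L}\big)=e_L+\tilde O(L^{-1/3}).$$

Interchanging $L$ and $L'$ and summing over dyadic scales proves (18).

The background removes the term $\frac\lambda2\int w=\lambda[\ln(2L/\beta)-\gamma]$. In atomic units, the ground-state energy per electron is thus

$$\epsilon_g=n^2e(\beta,p)-n(\ell+\ln2-\gamma). \tag{19}$$

### B. Exchange energy

The kinetic energy of the Fermi sea is $\epsilon_0=\pi^2n^2(1+3p^2)/24$. With $k_\sigma=\pi n\nu_\sigma$, its exchange energy has the known expansion [4,7]

$$
\begin{aligned}
\epsilon_x&=-\sum_\sigma\frac{\nu_\sigma}{\pi}\int_0^{2k_\sigma}K_0(bq)\Big(1-\frac q{2k_\sigma}\Big)dq\\
&=-n\sum_\sigma\nu_\sigma^2\Big[\ell+\frac32-\gamma-\ln(\pi\nu_\sigma)\Big]+O(n\beta^2\ell).
\end{aligned}\tag{20}
$$

This follows from $K_0(x)=-\gamma-\ln(x/2)+O(x^2(1+|\ln x|))$. By definition, $\epsilon_c=\epsilon_g-\epsilon_0-\epsilon_x$.

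### C. Correlation energy

Fix a large $\ell$ and an odd $L$ with $\ell^4\le L\le\ell^8$, and put $R=a^{1/7}$. Let $h_L$ be the largest eigenvalue of $L^{-1}\sum_i\Pi_i$ on a Heisenberg ring with the given spin numbers. Cutting the chain into blocks of length $\sqrt L$ shows that $h_L=h(p)+O(L^{-1/2})$.

We evaluate $G(0)$ in (11) for every width $\beta'\le\beta$ and for

$$W=-j\sum_i\Pi_i,\qquad j=0,1.$$

The case $j=0$ gives the lower bound on the energy. The case $j=1$ holds the spins near the Heisenberg ground state and gives the upper bound. In what follows, $\phi$ and $G$ refer to $\beta'$, while $a$ and $R$ remain fixed by $\beta$.

Let $\Psi$ be a ground state of $H_{\beta'}+W$, and put $h_\Psi=L^{-1}\langle\sum\Pi_i\rangle\le h_L$. The trial state of Sec. II C gives

$$\langle H_{\beta'}\rangle+jL(h_L-h_\Psi)\le E_*+\pi^2/2L. \tag{21}$$

By (12), $\langle H_{\beta'}\rangle\ge E_*-\tilde O(aL)$. Therefore $h_\Psi=h_L-\tilde O(a)$ when $j=1$.

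For $t=\pm R^6$, the operator $tW_R$ is of the form (3). Equations (12) and (17) give

$$\langle H_{\beta'}+tW_R\rangle\ge E_*-\tilde O(aL)-CR^7L.$$

Comparison with (21) yields $|\langle W_R\rangle|\lesssim RL$. The same holds for $W_{4R}$.

Let $\Pi$ be the singlet projector of electrons 1 and 2, and define $D=\Pi\psi/\phi$ and $G_s=\|D\|^2$. Antisymmetry makes $D$ even in $r$ and gives $G_s(0)=G(0)$. By (8), nonadjacent pairs contribute only $\tilde O(R)$ to $\int U_R\|\Pi\psi\|^2$. Using (9), (16) and the bound on $\langle W_R\rangle$, we find

$$\int\xi_RG_s=\mathcal C_Lh_\Psi+\tilde O(R),\qquad \int\xi_{4R}G_s=\mathcal C_Lh_\Psi+\tilde O(R). \tag{22}$$

We must pass from these averages to $r=0$. Since $K$ commutes with $\Pi$,

$$(\phi^2D')'=\phi^2(KD+F),\qquad D'(0)=0,$$

where $F=\Pi B\psi/\phi$ has norm $\tilde O(1)$ by (10). Define the nondecreasing function $Q(r)=\int_0^r\phi^2\langle D,KD\rangle$. Taking the inner product with $D$ and integrating gives

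$$G_s'(r)\ge2Q(r)/\phi(r)^2-\tilde O(r). \tag{23}$$

This implies $G_s(0)\le\int\xi_RG_s+\tilde O(R^2)$. It also shows that the second average in (22) exceeds the first by at least $cQ(2R)/R-\tilde O(R^2)$. Hence

$$Q(2R)\lesssim R^2.$$

For the opposite bound on $G_s(0)$, let $d=\min_{k\ge3}|x_k-X|$. Choose a cutoff $0\le f(d)\le1$ that vanishes for $d\le2R$ and equals one for $d\ge4R$. We can arrange that $f$ and $\sqrt{1-f^2}$ have derivatives $O(1/R)$. For $R\le\rho\le2R$, put

$$m(\rho)=\|1_{d\le4R}D(\rho)\|^2,\qquad \alpha(\rho)=\langle fD(\rho),K(\rho)fD(\rho)\rangle.$$

Equation (8) gives $\int\xi_Rm\lesssim R$. The IMS localization formula and $K\ge0$ give $\alpha\le\langle D,KD\rangle+CR^{-2}m$. Therefore

$$\int\xi_R\alpha\le CR^{-3}Q(2R)+\tilde O(R^{-1})\lesssim R^{-1}.$$

On the support of $f$, convexity of $w$ gives $K(r)\le K(\rho)$ for $0\le r\le\rho$. The Cauchy–Schwarz inequality for the form $K(r)$ then gives

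$$|\langle fD(\rho),K(r)D(r)\rangle|\le\alpha(\rho)^{1/2}\langle D(r),K(r)D(r)\rangle^{1/2}.$$

Let $y(r)={\rm Re}\langle fD(\rho),D(r)\rangle$. Integrate the equation for $D$ twice, using $\int_r^\rho\phi^{-2}\le C/\phi(r)$. The result is

$$|y(\rho)-y(0)|\le C\sqrt{R\,\alpha(\rho)\,Q(2R)}+\tilde O(R^2).$$

Its average with weight $\xi_R$ is $\tilde O(R)$. Finally, $\|D(0)-fD(\rho)\|^2\ge0$ and $y(\rho)\ge G_s(\rho)-m(\rho)$ imply

$$G_s(0)\ge G_s(\rho)-2m(\rho)-2|y(\rho)-y(0)|.$$

Averaging over $\rho$, and combining with the upper bound and (22), gives

$$G(0)=\mathcal C_Lh_\Psi+\tilde O(R). \tag{24}$$

Insert (24) into (11) and integrate from $\ell$ to infinity. For $j=0$, the bound $h_\Psi\le h_L$ gives

$$E_\beta[0]\ge E_*-aL\,[\mathcal C_Lh_L+\tilde O(R)].$$

For $j=1$, we have $h_\Psi=h_L-\tilde O(a)$ and $E_0[W]\le E_*-Lh_L+\pi^2/2L$. Since $H_\beta\le H_\beta+W+Lh_L$,

$$E_\beta[0]\le E_\beta[W]+Lh_L\le E_*-aL\,[\mathcal C_Lh_L-\tilde O(R)].$$

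The two bounds match. By (18) and $L\ge\ell^4$,

$$e(\beta,p)=e(0)-\frac{\mathcal C_Lh(p)}{\lambda\ell}+\tilde O(\ell^{-8/7}), \tag{25}$$

where $e(0)$ does not depend on $p$.

The left side of (25) does not depend on $L$. Taking $p=0$ shows that $\mathcal C_L$ varies by only $\tilde O(\ell^{-1/7})$ over $\ell^4\le L\le\ell^8$. Iterating $\ell\to\ell^{3/2}$ proves that $\mathcal C_L$ converges, at the same rate, to a limit $\mathcal C$. This limit is positive by (13), and it equals $\pi^2/3+O(r_s)$ by (15).

Equations (19), (20) and (25) now prove (1), with

$$
\eta=\epsilon_F(r_s)+\frac{\pi^2(1-p^2)}{32r_s^2}-\frac{1-p^2}{4r_s}\Big(\frac32-\gamma-\ln\pi\Big)-\frac1{2r_s}\sum_\sigma\nu_\sigma^2\ln\nu_\sigma. \tag{26}
$$

Here $\epsilon_F=n^2[e(0)-\pi^2/6]+n(\frac32-\ln2\pi)$ is the finite correlation energy of the polarized wire at $b=0$.

### D. High densities and the harmonic wire

The constant in the error of (1) depends on $r_s$. The joint limit $b,r_s\to0$ is covered by a separate estimate.

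Let $e_{\rm GY}(\Gamma,p)$ be the ground-state energy per particle of $T+\Gamma\sum_{i<j}\delta(x_i-x_j)$ at unit density [10]. The proofs of (4)–(7) and (18) apply to this model uniformly in $\Gamma\ge0$, with $\kappa_L=0$ and no $\ln L$ subtraction.

Take $\lambda\le\frac12$ and $L\simeq C\lambda^{-4}$, so that $\mu=O(1)$. In the ground state of either model, (5) and (7) give

$$\tfrac\lambda2\int wg=\lambda\ell\,g(0)+O(\lambda\ln L).$$

Set $\Gamma=2\lambda\ell$, and use each ground state as a trial state for the other model. Together with (18)–(20), this gives

$$
\epsilon_c=\frac1{4r_s^2}\Big[e_{\rm GY}(4r_s\ell,p)-\frac{\pi^2}{24}(1+3p^2)-(1-p^2)r_s\ell\Big]+O\Big(\frac{|\ln r_s|}{r_s}\Big). \tag{27}
$$

The constant is absolute for $r_s\le\frac14$ and $0<b\le r_s$. This proves the leading order of Fogler's mapping [7] throughout the crossover $r_s\ell\sim1$.

The harmonic-wire potential is

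$$v^{\rm H}(x)=\int_0^\infty\frac t2\,e^{-t^2/4}(x^2+\beta^2t^2)^{-1/2}dt.$$

The proofs of (4)–(7) and (18) apply to it unchanged. Its difference from the cylindrical potential of width $2e^{-\gamma/2}\beta$ has zero integral and is bounded by $C\beta^2(|x|+\beta)^{-3}$. By (5) and (7), this difference contributes $\tilde O(\beta^{1/2})$ per electron in either ground state. The background terms coincide, and the exchange energies differ by $O(\beta^2\ell)$. Taking $L\simeq\beta^{-2}$ gives, at fixed $r_s$,

$$\epsilon_c^{\rm H}(b,r_s,p)=\epsilon_c(2e^{-\gamma/2}b,r_s,p)+O(b^{1/3}). \tag{28}$$

After this rescaling, the two wires agree to all orders in $1/\ell$.

### E. Random phase approximation

In atomic units, with $v_q=2K_0(bq)$, the RPA correlation energy is

$$\epsilon_c^{\rm RPA}=\frac1{2\pi^2n}\int_0^\infty\!dq\int_0^\infty\!d\omega\,\big[\ln(1-v_q\chi_0)+v_q\chi_0\big], \tag{29}$$

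where $\chi_0(q,i\omega)$ is the free response function. Fix $r_s$, and let $k_F$ be the larger Fermi wave number.

For $q\le4k_F$, the inner integral has modulus at most $v_q\int|\chi_0|d\omega\le\pi nv_q$. This range contributes $O(\ell)$.

For $q>4k_F$, the $f$-sum rule expresses $-\chi_0$ as a weighted mean of $nq^2/(\omega^2+\Omega^2)$ over $|\Omega-q^2/2|\le qk_F$. Since $\ln(1+x)-x$ is decreasing, the inner integral lies between the endpoint values of $\pi\Phi(\Omega)$, where

$$\Phi(\Omega)=\sqrt{\Omega^2+A}-\Omega-\frac A{2\Omega},\qquad A=nq^2v_q.$$

One has $0\le\Phi'\le\min(A/\Omega^2,A^2/\Omega^4)$, and $v_q\le C\ell$ in this range. Setting $\Omega=q^2/2$ therefore changes (29) by at most

$$C\int_{4k_F}^\infty q\min(\ell/q^2,\ell^2/q^4)\,dq=O(\ell\ln\ell).$$

Next, $|v_q-2\ell|\le C(1+|\ln q|)$ and $|\partial\Phi/\partial v_q|\le C\min(1,\ell/q^2)$. Replacing $v_q$ by $2\ell$ and extending the integral to $q=0$ thus costs $O(\ell)$. The remaining integral is

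$$\frac1{2\pi n}\int_0^\infty\Big[\frac q2\sqrt{q^2+8n\ell}-\frac{q^2}2-2n\ell\Big]dq=-\frac{(8n\ell)^{3/2}}{12\pi n}.$$

For every polarization, therefore,

$$\epsilon_c^{\rm RPA}=-\frac{4}{3\pi\sqrt{r_s}}\,\ell^{3/2}+O(\ell\ln\ell). \tag{30}$$

The leading term has the form of the Bogoliubov energy of a one-dimensional Bose gas [21].

## IV. Summary

We have determined the correlation energy of an infinite thin wire through order $1/\ell$, at all densities and polarizations:

$$\epsilon_c=-\frac{1-p^2}{4r_s}\,\ell+\eta(r_s,p)-\frac{\mathcal C(r_s)h(p)}{8r_s^3\ell}+O(\ell^{-9/8}).$$

The divergent term only cancels the opposite-spin Hartree repulsion, which the electrons avoid by never meeting. It vanishes at full polarization, where $\epsilon_c$ has a finite limit. The $1/\ell$ term is the ground-state energy of a Heisenberg antiferromagnet with exchange $J=\mathcal Cn^3/\ell$. The sum rule (14) gives $\mathcal C$ in terms of the kinetic energy and spacing distributions of the spinless gas, without extrapolation to zero distance.

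Equation (27) describes the joint limit of small width and high density, and Eq. (28) transfers (1) to harmonic wires. Equation (30) shows that the fit of Ref. [4] cannot hold asymptotically. The RPA energy has no $1/b$ term, and its actual $\ell^{3/2}$ divergence is absent from the exact energy.

We have not evaluated $\epsilon_F$ or $\mathcal C$ in closed form at general $r_s$. We expect the true remainder in (1) to be of order $\ell^{-2}$, but have not proved this.
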